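\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\p}{\partial}
\allowdisplaybreaks

\begin{document}

\title{All oscillatory multipoles of a black-hole binary inspiral\\
to relative second post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive in closed form every gravitational-wave multipole $(l,m)$,
$m\ne0$, of a non-spinning, quasi-circular black-hole binary of arbitrary
mass ratio to two post-Newtonian (PN) orders beyond its leading term.
Formulae for general $(l,m)$ were previously limited to relative 1PN order
or to the test-mass limit. We obtain (i) the 2PN mass and current source
moments for all $l$; (ii) the leading nonlinear interactions between
multipoles for all $l$; (iii) as a consequence, the complete 4PN
expressions of all oscillatory modes with $l\ge6$ and of the $(5,4)$ and
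$(5,2)$ modes, where the full waveform has so far been known to 3.5PN
order; (iv) the moduli of these modes through 4.5PN order. The formulae
reproduce the twelve relative 2PN coefficients known at finite mass ratio
and the test-mass coefficients for all $l$ and $m$.
\end{abstract}

Gravitational wave (GW) templates for black-hole binaries of unequal mass
require many multipoles besides the quadrupole. Their inspiral part is
supplied by post-Newtonian (PN) theory, and its quality depends strongly on
the number of terms available for each mode. Sperhake {\em et al.}
\cite{Sperhake} showed this by matching a simulation of mass ratio $q=4$ to
PN multipoles up to $(5,5)$. Replacing the 2.5PN expressions of
\cite{Kidder} by the 3PN ones of \cite{BFIS} reduced the amplitude
discrepancy from $25~\%$ to $7.5~\%$ for the $(4,3)$ mode and from $71~\%$
to $11~\%$ for the $(5,5)$ mode. High multipoles are so sensitive because
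they start at high PN order, so that a truncated waveform contains few of
their corrections.

Analytic work on this problem has taken two routes. The first proceeds mode
by mode. It has led to the 3.5PN waveform \cite{FBI,HFB}, completed by Henry
\cite{Henry}, and to the 4PN $(2,2)$ mode \cite{BFHLT}; for recent
applications see \cite{Cipriani,Sun}. These results reach relative 2PN order
for twelve modes with $m>0$. The second route seeks formulae for general
$(l,m)$. At finite mass ratio they are known to relative 1PN order, from
Kidder \cite{Kidder} for even $l+m$ and from Damour {\em et al.} \cite{DIN}
for odd $l+m$. Fujita and Iyer \cite{FI} reached relative 2.5PN order for a
test mass. Some ingredients of higher order are also known for all $l$: the
tails \cite{B95}, the memory \cite{Favata,FBI} and the cubically nonlinear
part of the 2PN mass moments \cite{BDI}. We are not aware of a general result
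beyond relative 1PN order for comparable masses.

The aim of this paper is to complete all oscillatory modes, for any mass
ratio, to relative 2PN order. This extends the PN side of the comparison in
\cite{Sperhake} beyond the 3.5PN waveform. Our work is entirely analytic, and
we make no new comparison with numerical data.

Sec.~\ref{sec:frame} collects the published results that we use. The source
moments are calculated in Sec.~\ref{sec:source}. In Sec.~\ref{sec:wave} we
derive the multipole interactions and assemble the main result,
Eq.~(\ref{eq:main}). It is tested and evaluated in Sec.~\ref{sec:analysis},
and Sec.~\ref{sec:concl} contains our conclusions.

\section{Computational framework}
\label{sec:frame}

We set $G=c=1$, $M=M_1+M_2$, $X_A=M_A/M$, $\nu=X_1X_2$ and
$x=(M\Omega)^{2/3}$, where $\Omega$ is the orbital frequency. Let
$\epsilon=0$ for even and $\epsilon=1$ for odd $l+m$, and let
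$p=l+\epsilon$. For $m>0$ we write the strain multipoles as
\begin{equation}
 H_{lm}=\mathcal N_{lm}\frac{\nu M}{r_{\rm obs}}\,x^{p/2}e^{-im\psi}F_{lm},
 \qquad F_{lm}=c_p+O(x),\qquad c_k=X_2^{k-1}+(-1)^kX_1^{k-1}.
\end{equation}
The pure numbers $\mathcal N_{lm}$ are fixed by the known leading order, and
$\psi$ is the orbital phase including the logarithmic tail modulation, both
as in \cite{BFIS,Henry}. Negative $m$ follow from
$H_{l,-m}=(-1)^lH_{lm}^*$. A term $x^k$ in $F_{lm}$ is of PN order
$k+p/2-1$ in the waveform.

We work in the multipolar post-Minkowskian formalism
\cite{BD92,B95,B98,FBI}. There $H_{lm}$ is proportional to the $l$-th time
derivative of the source moment $I_L$ ($\epsilon=0$) or $J_L$ ($\epsilon=1$),
plus nonlinear terms. Terms quadratic in the moments have relative orders
1.5PN, 2.5PN and so on; they are tails, memory integrals or instantaneous
products. Gauge moments first enter at relative 2.5PN and cubic terms at
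relative 3PN order. The holes are represented by point masses whose
self-fields are removed by analytic continuation, as is standard and
unambiguous at 2PN order \cite{BDI,BDE}.

Let $f=f_Lx_L$ be a harmonic polynomial proportional to
$|\bv x|^lY_{lm}^*$. For a time dependence $e^{\kappa t}$, Blanchet's source
moments \cite{B98} give for $I=f_LI_L$ and $J=f_LJ_L$
\begin{align}
 I&={\rm FP}\!\int\! d^3x\Big[j_lf\Sigma
 -\frac{4(2l+1)\kappa\, j_{l+1}f_i\Sigma_i}{(l+1)(2l+3)}
 +\frac{2(2l+1)\kappa^2j_{l+2}f_{ij}\Sigma_{ij}}{(l+1)(l+2)(2l+5)}\Big],
 \label{eq:I}\\
 J&={\rm FP}\!\int\! d^3x\Big[j_l\,\xi_i\Sigma_i
 -\frac\kappa2\,j_{l+1}\zeta_{ij}\Sigma_{ij}\Big].\label{eq:J}
\end{align}
Here FP is the finite part, $f_i=f_L\hat x_{iL}$ and
$f_{ij}=f_L\hat x_{ijL}$ are built from symmetric trace-free products, and
\begin{gather*}
 j_l=1+\frac{\kappa^2|\bv x|^2}{2(2l+3)}
 +\frac{\kappa^4|\bv x|^4}{8(2l+3)(2l+5)}+\ldots,\\
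 \bv\xi=\frac{\nabla f\times\bv x}{l},\qquad
 \zeta_{ij}=\frac{2[(2l+1)x_{(i}\xi_{j)}-|\bv x|^2\p_{(i}\xi_{j)}]}
 {(l+2)(2l+3)}.
\end{gather*}
The test fields $f_i$, $f_{ij}$, $\xi_i$, $\zeta_{ij}$ are harmonic and obey
\begin{gather*}
 \p_if_i=\frac{(l+1)(2l+3)}{2l+1}f,\qquad
 \p_jf_{ij}=\frac{(l+2)(2l+5)}{2l+3}f_i,\\
 \p_i\xi_i=x_i\xi_i=\zeta_{ii}=0,\qquad \p_j\zeta_{ij}=\xi_i,\qquad
 x_j\zeta_{ij}=\frac{|\bv x|^2\xi_i}{2l+3}.
\end{gather*}

The densities follow from the harmonic-gauge potentials in Sec.~II of
\cite{BDE}, taken in three dimensions. We omit d'Alembertians of products of
potentials, which do not contribute at our order; cf.~\cite{B95,BDI}. Then
$-4\pi\Sigma=\Box(V+4\hat X)$, $-4\pi\Sigma_i=\Box(V_i+2R_i+4\hat Y_i)$ and,
up to a trace, $-4\pi\Sigma_{ij}=\Box(W_{ij}+4\hat Z_{ij})$. Explicitly,
\begin{align}
 \Sigma={}&\sigma+4V\sigma_{ii}-\tfrac1\pi\big[W_{ij}\p_{ij}V+2V_i\p_i\dot V
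 +V\ddot V+\tfrac32\dot V^2-2\p_iV_j\p_jV_i\big],\label{eq:S0}\\
 \Sigma_i={}&\sigma_i+2(V\sigma_i-V_i\sigma)
 +\tfrac1\pi\big[\p_jV\p_iV_j+\tfrac34\dot V\p_iV\big]\nonumber\\
 &-4\sigma(R_i+VV_i)+2(\sigma_jW_{ij}+\sigma_{ij}V_j+\sigma_{jj}V_i)
 -\tfrac1\pi\big[V\ddot V_i+2V_j\p_j\dot V_i\big]\nonumber\\
 &-\tfrac1\pi\big[W_{jh}\p_{jh}V_i-\dot W_{ij}\p_jV+\p_iW_{jh}\p_jV_h
 -\p_jW_{ih}\p_hV_j-2\p_jV\p_iR_j\big]\nonumber\\
 &+\tfrac1\pi\big[\tfrac32V_j\p_iV\p_jV+\tfrac32V\dot V\p_iV
 +2V\p_jV\p_jV_i\big],\label{eq:S1}\\
 \Sigma_{ij}={}&(1+4V)\sigma_{ij}+\tfrac1{4\pi}\p_iV\p_jV
 +\tfrac1\pi\big[2\p_{(i}V\dot V_{j)}
 -(\p_iV_h-\p_hV_i)(\p_jV_h-\p_hV_j)\big].\label{eq:S2}
\end{align}
The indices $i,j,h$ are spatial, $\Box V=-4\pi\sigma$,
$\Box V_i=-4\pi\sigma_i$,
$\Box W_{ij}=-4\pi(\sigma_{ij}-\delta_{ij}\sigma_{hh})-\p_iV\p_jV$ and
$\Box R_i=-4\pi(V\sigma_i-V_i\sigma)-2\p_jV\p_iV_j-\frac32\dot V\p_iV$.

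For the binary $\kappa=-im\Omega$. We use the separation $r$ as unit of
length and place the holes at $\bv y_1=a\bv n$, $\bv y_2=b\bv n$ with
$a-b=1$. Their velocities along the unit vector $\bv\lambda$ are
$v_1=\Omega a$ and $v_2=\Omega b$. We abbreviate
\[
 X=X_2,\qquad Y=1-X,\qquad \nu=XY,\qquad \Delta=X-Y,\qquad \eta=1-\nu/3 .
\]
The 2PN motion, Eqs.~(3.7) and (3.11) of \cite{BDI}, is given by
\begin{equation}
 \gamma\equiv M/r=x\big[1+\eta x+(1-\tfrac{65}{12}\nu)x^2\big],\qquad
 a=X(1-3Y\Delta x^2).\label{eq:orbit}
\end{equation}
Hole 1 contributes
$(\sigma,\sigma_i,\sigma_{ij})=M_1(\tilde\mu_1,\mu_1v_1^i,\mu_1v_1^iv_1^j)
\delta(\bv x-\bv y_1)$ with $\tilde\mu_1=\mu_1(1+v_1^2)$. Equation~(2.20) of
\cite{BDI} and the retarded potentials at $\bv y_1$ give
\begin{gather}
 \mu_1=1+\tfrac12v_1^2-M_2+\tfrac38v_1^4
 +M_2(\tfrac32v_1^2-4v_1v_2+2v_2^2-\tfrac12M_1+\tfrac32M_2),\nonumber\\
 V=M_2(1+2v_2^2-\tfrac32M_1),\qquad
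 V_\lambda=M_2v_2(1+v_2^2-\tfrac32M_1-\tfrac12\Omega^2).\label{eq:mu}
\end{gather}

In the orbital plane we normalise $f=|\bv x|^le^{-im\phi}$ for $\epsilon=0$,
and $\bv\xi=g\,\bv e_z\times\bv x$ with $g=|\bv x|^{l-1}e^{-im\phi}$ for
$\epsilon=1$. At the point $s\bv n$, with $N=l-1-m^2$, we then have
\begin{gather*}
 f=s^l,\quad \p_\lambda f=-ims^{l-1},\quad\p_\lambda^2f=(l-m^2)s^{l-2},\quad
 \p_\lambda f_n=-\frac{im(l+2)s^l}{2l+1},\\
 (f_n,f_\lambda)=\frac{(l+1,\ im)\,s^{l+1}}{2l+1},\qquad
 (f_{nn},f_{\lambda\lambda})=
 \frac{\big((l+1)(l+2),\ -l-1-m^2\big)s^{l+2}}{(2l+1)(2l+3)},\\
 \xi_\lambda=s^l,\quad \p_\lambda\xi_\lambda=-ims^{l-1},\quad
 \p_\lambda^2\xi_\lambda=Ns^{l-2},\quad \p_\lambda\xi_n=-s^{l-1},\\
 \xi_n=\zeta_{nn}=0,\qquad
 \zeta_{\lambda\lambda}=\frac{2ims^{l+1}}{(l+2)(2l+3)}.
\end{gather*}

All quadratic field integrals follow from one identity. Let
$\varphi_A=e^{-\kappa_Ar_A}/r_A$ with $r_A=|\bv x-\bv y_A|$. A Fourier
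transform and one Feynman parameter give
\begin{equation}
 \int d^3x\,e^{\bv q\cdot\bv x}\varphi_1\varphi_2
 =2\pi\int_0^1d\alpha\,e^{\bv q\cdot\bv y}\,\frac{e^{-r|D|}}{|D|},\qquad
 D^2=\beta\kappa_1^2+\alpha\kappa_2^2-w\bv q^2,\label{eq:master}
\end{equation}
where $\beta=1-\alpha$, $w=\alpha\beta$ and
$\bv y=\alpha\bv y_1+\beta\bv y_2$. The test fields, multiplied by their
factors $j_l$, are superpositions of $e^{\bv q\cdot\bv x}$ with
$\bv q^2=(\kappa_1+\kappa_2)^2$. For them
\begin{equation}
 D=\beta\kappa_1-\alpha\kappa_2 .
\end{equation}
The part of the kernel that is odd in $r$, $-2\pi(r+D^2r^3/6+\ldots)$, agrees
term by term with the Riesz formula for the finite-part integrals of the PN
expanded potentials. It therefore gives the source moments. The even part
gives the interactions of Sec.~\ref{sec:wave}.

The first odd term is the segment formula of Damour and Iyer \cite{DI,BDI}:
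${\rm FP}\int F/(r_1r_2)=-2\pi\mathcal K[F]$ for harmonic $F$, with
$\mathcal K[F]=r\int_0^1F(\bv y)d\alpha$. Gradients of potentials become
derivatives $-\p_{Ai}$ with respect to $\bv y_A$. For a function $K$ of
$\bv R=\bv y_1-\bv y_2$ we have
\begin{equation}
 \p_{1i}\p_{2j}(KF)=-K_{,ij}F+\beta K_{,i}\p_jF-\alpha K_{,j}\p_iF
 +wK\p_{ij}F.\label{eq:dd}
\end{equation}
Likewise $\p_{2\lambda}^2\mathcal K=\int(F+\beta^2\p_\lambda^2F)ds$,
$\p_{2n}\mathcal K=-F(\bv y_2)$, $\nabla_2^2\mathcal K=2F(\bv y_2)$ and
$\nabla_1\cdot\nabla_2\mathcal K=-F(\bv y_1)-F(\bv y_2)$. Here and below $s$
runs from $b$ to $a$, with $\alpha=s-b$ and $\beta=a-s$.

\section{Source moments}
\label{sec:source}

Exchanging the holes maps $(a,b,s)\to(-b,-a,-s)$ and multiplies a term by
$(-1)^p$. We call the result its mirror image. For a function $P(X)$ define
\begin{equation}
 \langle P\rangle=X_2^{p-1}P(X_2)+(-1)^pX_1^{p-1}P(X_1).
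\end{equation}
Both moments then take the form
\begin{equation}
 \nu Mr^p\Omega^\epsilon\Big\langle(a/X)^p\big[1+A\,\Omega^2r^2X^2+B\gamma
 +x^2C\big]\Big\rangle,\qquad C=C_0+m^2C_2+m^4C_4,\label{eq:form}
\end{equation}
and our task is to find $A$, $B$ and $C$. A mirror-symmetric integral
$M_1M_2\Omega^{2+\epsilon}\int_b^aG\,ds$ with polynomial $G$ contributes
$X^{1-p}\int_0^XG\,ds$ to $C$, because its lower endpoint supplies the mirror
image.

For the cubic terms proportional to $M_2^2M_1$ we set $\bv z=\bv x-\bv y_2$,
$\rho=|\bv z|$, and split the test field into parts homogeneous of degree $k$
in $\bv z$. Integration by parts, using the symmetry of $\nabla^{-2}$, brings
each term to the form
\begin{equation}
 \frac{M_2^2M_1}{\pi}\,{\rm FP}\!\int\frac{S}{r_1}\,d^3x
 =-4M_2^2M_1(\nabla^{-2}S)(\bv y_1),\label{eq:cubic}
\end{equation}
where $S$ depends only on $\bv z$. The $M_2^2$ parts of $W_{ij}$ and $R_i$ are
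$-M_2^2\varpi_{ij}$ and $-\frac12M_2^2\varpi_{ij}v_2^j$, where
$\varpi_{ij}=(\rho^2\delta_{ij}-z_iz_j)/(4\rho^4)$. For harmonic $F$ of
degree $k$, differentiation shows that
\begin{gather}
 \nabla^{-2}\frac F\rho=\frac{\rho F}{2k+2},\qquad
 \nabla^{-2}\frac F{\rho^4}=-\frac{F}{(4k-2)\rho^2},\qquad
 \p_{ij}(\varpi_{ij}F)=-\frac{k^2+3k-2}{4}\frac F{\rho^4},\label{eq:one1}\\
 2\p_j\Big[\frac{z_i}{\rho^3}\nabla^{-2}\big(F\p_{ij}\rho^{-1}\big)\Big]
 =(-1+\delta_{k0}+2\delta_{k1})\frac F{\rho^4}.\label{eq:one2}
\end{gather}
Derivatives of $\rho^{-1}$ under $\nabla^{-2}$ are reduced to the first
formula by the Leibniz rule. This includes their distributional parts.

\paragraph{Mass moments.}
The compact terms of hole 1 in (\ref{eq:I}), including the term generated by
$\delta_{ij}\sigma_{hh}$ in $W_{ij}$, equal $M_1a^l$ times
\[
 \tilde\mu_1j_l+4M_2(v_1^2-v_2^2)
 -\frac{4m^2v_1j_{l+1}[\mu_1v_1+2M_2(v_1-v_2)]}{(l+1)(2l+3)}
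 +\frac{2m^2(l+1+m^2)v_1^4}{(l+1)(l+2)(2l+3)(2l+5)}.
\]
They determine $A$, $B$ and $C_4$, and they add to $C_0+m^2C_2$ the amount
\begin{multline}
 \tfrac78X^4-\tfrac32X^3+10X^2-\tfrac52X\\
 -\frac{m^2X^2}{2l+3}\Big[\frac{X(3X-2)}4+\frac{2(X^2-2X+4)}{l+1}
 -\frac{2X^2}{(l+2)(2l+5)}\Big].\label{eq:e1}
\end{multline}
In units of $M_1M_2\Omega^2$, the quadratic field terms of $\Sigma$,
$\Sigma_i$ and $\Sigma_{ij}$ are, respectively,
\begin{align}
 &-2\big[(2ab-a^2)\p_{2\lambda}^2+(2ab-b^2)\p_{1\lambda}^2
 +3ab\,\p_{1\lambda}\p_{2\lambda}+m^2\big]\mathcal K[f]\nonumber\\
 &\quad=2\int\Big\{(1-\nu-m^2)s^l+(l-m^2)s^{l-2}
 \big[(1-\nu)s^2-\Delta(2-\nu)s+(1-\nu)^2\big]\Big\}ds,\label{eq:e2}\\
 &-\frac{8im(2l+1)}{(l+1)(2l+3)}\big[(b-\tfrac34a)\p_{1\lambda}\p_{2i}
 +(a-\tfrac34b)\p_{1i}\p_{2\lambda}\big]\mathcal K[f_i]\nonumber\\
 &\quad=2m^2\int\Big\{\frac{\Delta s^{l+1}}{2l+3}-\Delta ws^{l-1}
 -\frac{2(2-\nu)(l+2)s^l}{(l+1)(2l+3)}\Big\}ds,\label{eq:e3}\\
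 &\frac{2m^2(2l+1)\,\p_{1i}\p_{2j}\mathcal K[f_{ij}]}{(l+1)(l+2)(2l+5)}
 =\frac{2m^2}{2l+3}\int\Big\{\frac{s^{l+2}}{2l+5}+(l+2)ws^l\Big\}ds.
 \label{eq:e4}
\end{align}
The only cubic term is $W_{ij}\p_{ij}V$, first treated for general $l$ in
\cite{BDI}. Its $S$ is the sum of the last expression in (\ref{eq:one1}), from
the $M_2^2$ part of $W_{ij}$, and of (\ref{eq:one2}), from the $M_1M_2$ part.
The part of $f$ of degree $k$ equals $\binom lkb^{l-k}$ at $\bv y_1$. Hence
(\ref{eq:cubic}) becomes
\[
 M_2^2M_1\sum_{k=0}^l\binom lkb^{l-k}
 \Big[-\frac k4-\frac78-\frac{15}{8(2k-1)}-2\delta_{k0}+4\delta_{k1}\Big].
\]
We replace the two Kronecker terms by their mirror images. The contribution
to $C$ is then
\begin{equation}
 -\tfrac14lX-\tfrac78X^2-Y(2X+4l)-\tfrac{15}8X^{2-l}Q_l,\qquad
 Q_l\equiv\sum_{k=0}^l\binom lk\frac{(-Y)^{l-k}}{2k-1}.\label{eq:e5}
\end{equation}
Adding (\ref{eq:e1})--(\ref{eq:e5}) and taking partial fractions in $l$, we
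find for $\epsilon=0$
\begin{equation}
\begin{aligned}
 A={}&\frac32-\frac{m^2(l+9)}{2(l+1)(2l+3)},\qquad B=-X,\qquad
 C_4=\frac{(l^2+19l+50)X^4}{8(l+1)(l+2)(2l+3)(2l+5)},\\
 C_0={}&\tfrac78X^4-\tfrac32X^3+\tfrac{73}8X^2-\tfrac92X+2
 +l(\tfrac{15}4X-4)+\frac{2(1-\nu)^2}{l-1}-\tfrac{15}8X^{2-l}Q_l,\\
 C_2={}&-\frac{2(1-\nu)^2}{l-1}+\frac{4\Delta X(1-\nu)}l
 -\frac{2X^2(3-6X+5X^2)}{l+1}-\frac{4(2-\nu)X^2}{(l+1)^2}\\
 &-\frac{2X^4}{l+2}+\frac{15X^3(3X-2)}{4(2l+3)}.
\end{aligned}\label{eq:even}
\end{equation}

\paragraph{Current moments.}
We divide (\ref{eq:J}) into four groups of terms.

(i) The compact terms of hole 1 that contain neither $W_{ij}$ nor $R_i$
equal $M_1v_1a^l$ times
\[
 j_l\Big[\mu_1(1+2V)-2\tilde\mu_1\frac{V_\lambda}{v_1}\Big]
 +4(v_1^2-V)\frac{V_\lambda}{v_1}
 -\frac{m^2v_1^2j_{l+1}\mu_1(1+4V)}{(l+2)(2l+3)}.
\]
With (\ref{eq:mu}) they determine $A$ and $C_4$, add $2-X$ to $B$, and add to
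$C_0+m^2C_2$
\begin{equation}
 \tfrac38X^4+\tfrac72X^3-5X^2+\tfrac{11}2X-2
 -\frac{m^2X^2}{2l+3}\Big[\frac{X^2-2X+4}4+\frac{X(X+6)}{2(l+2)}\Big].
 \label{eq:o1}
\end{equation}

(ii) The lowest-order field terms are the first square bracket of
(\ref{eq:S1}) and $\p_iV\p_jV$ in (\ref{eq:S2}). We apply (\ref{eq:dd}) with
$K=r$. The second term vanishes because $\zeta_{nn}=\xi_n=0$, and the first
gives
\[
 2M_1M_2\Omega\,\tilde\mu_1\tilde\mu_2
 \big[a^2(1-v_1^2)+b^2(1-v_2^2)+\tfrac32\nu\big]\int j_ls^{l-1}ds .
\]
This adds $(2-\nu)/l$ to $B$, and to $C$ it adds
\begin{equation}
 \frac{-1+\frac32\nu-\nu^2}{l}-\frac{m^2(2-\nu)X^2}{2(l+2)(2l+3)}.
 \label{eq:o2}
\end{equation}

(iii) Four quadratic contributions $J_1,\ldots,J_4$ remain, which we give in
units of $M_1M_2\Omega^3$. The first is the retardation of the terms in (ii),
described by the kernel $D^2r^3/6$. We rotate hole 1 by the angle
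$\beta\theta$ and hole 2 by $-\alpha\theta$, so that
$D=\beta\p_{t_1}-\alpha\p_{t_2}=\Omega\p_\theta$. Equation~(\ref{eq:dd}) with
$K=r^3/6$ then yields
\begin{multline*}
 J_1=\int ds\,\p_\theta^2\Big\{g\Big[r^3+\frac r2\,\bv y_1\!\cdot\bv y_2
 +\frac{\Lambda^2}{2r}\Big]-r\Lambda\,(\bv e_z\times\bv u)\cdot\nabla g\\
 -\frac{im}2\Lambda g\Big[\frac{(\beta-\alpha)r}2
 -\frac{(l+2)\bv R\cdot\bv y+im\Lambda}{(l+2)(2l+3)r}\Big]\Big\}_{\theta=0}.
\end{multline*}
Here $g=g(\bv y)$, $\Lambda=-\nu\sin\theta$,
$\bv y_1\cdot\bv y_2=-\nu\cos\theta$ and
$\bv u=(1-\frac\alpha4)\bv y_1-(1-\frac\beta4)\bv y_2$. To the required
orders in $\theta$ we have $r^2=1-\nu\theta^2$, $\bv R\cdot\bv y=s$ and, in
the basis $(\bv n,\bv\lambda)$,
\begin{gather*}
 \bv y=\big(s-\tfrac12w(\Delta-s)\theta^2,\ w\theta\big),\qquad
 \bv u=\big(1-\tfrac12\nu-\tfrac14\Delta s,\
 (\Delta-s-\tfrac14w\Delta)\theta\big),\\
 g(s,t)=s^{l-1}-imts^{l-2}+\tfrac12Nt^2s^{l-3}.
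\end{gather*}
The second square bracket of (\ref{eq:S1}) gives
$2(\p_{t_2}^2-2\bv v_1\cdot\nabla_2\,\p_{t_2})(v_2^i\mathcal K[\xi_i])/\Omega^3$
and its mirror image, that is,
\[
 J_2=2b^{l+2}+2\int\big[-bs^l-2b\beta s^{l-1}
 +b^2(b-2a)(s^l+N\beta^2s^{l-2})\big]ds+\text{mirror}.
\]
The square bracket of (\ref{eq:S2}) gives
\begin{align*}
 J_3&=-2im\big\{(b\,\p_{1i}\p_{2\lambda}-a\,\p_{1\lambda}\p_{2i})
 \mathcal K[\zeta_{i\lambda}]
 +\nu\nabla_1\!\cdot\!\nabla_2\mathcal K[\zeta_{\lambda\lambda}]\big\}\\
 &=2m^2\int s^{l-1}\Big[w-\frac{s^2}{2l+3}\Big]ds
 -\frac{4m^2\nu(a^{l+1}+b^{l+1})}{(l+2)(2l+3)}.
\end{align*}
Next we integrate by parts all terms containing $W_{ij}$ or $R_i$. With
$\dot V=-\p_iV_i$ and $\dot\xi_i\equiv im\Omega\xi_i$ they become
\begin{multline}
 -\frac1\pi\int W_{jh}\big[\xi_i\p_j(\p_hV_i-\p_iV_h)+\p_i\xi_j\p_hV_i
 +\dot\xi_h\p_jV+\tfrac12\xi_j\nabla^2V_h\big]d^3x\\
 +\frac1\pi\int R_j\big[\xi_j\nabla^2V-2\xi_i\p_{ij}V\big]d^3x.\label{eq:WR}
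\end{multline}
For the potentials of hole 2, the two square brackets (the first symmetrised)
equal $M_2\nabla^2\Pi_{jh}$ and $M_2\nabla^2\Pi_j$, where
\begin{align*}
 \Pi_j&=-\frac1{(k+1)\rho}\Big[\xi_j-\frac{z_i\p_j\xi_i}k
 -\frac{z_j\chi}{\rho^2}\Big]+\delta_{k0}\frac{\xi_j}\rho,
 \qquad\chi=\bv z\cdot\bv\xi,\\
 \Pi_{jh}&=\nabla^{-2}\big[\bv v_2\!\cdot\bv\xi\,\p_{jh}\rho^{-1}
 +(\bv v_2\!\cdot\!\nabla\xi+\dot\xi)_{(j}\p_{h)}\rho^{-1}\big]
 +\tfrac12v_{2(j}\Pi_{h)} .
\end{align*}
Terms with $\p_j\xi_i$ are absent for $k=0$. The compact source of $W_{jh}$
thus contributes $4a^2(\Pi_{\lambda\lambda}-\Pi_{jj})/\Omega$ at $\bv y_1$,
and its mirror image. Since $\nabla^{-2}(F/\rho)=\frac12\mathcal K[F]$ at this
point,
\[
 J_4=2a^2\int\big[bs^l+bs^{l-1}-bNws^{l-2}-m^2\beta s^{l-1}\big]ds
 -4a^2b^{l+1}+\text{mirror}.
\]
All integrands are polynomials. The sum $J_1+\ldots+J_4$ adds to $C$
\begin{align}
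 &4X^2Y+2Y^2-\frac{3\nu}{2l}+\frac{3(1-m^2)(2-\nu)Y^2}{2(l-2)}
 +m^2\Big\{\frac{\Delta X}{l+1}\Big[4-3\nu-\frac\nu{2l+3}\Big]
 -\frac{\Delta Y(4-3\nu)}{l-1}\nonumber\\
 &\quad-\frac1l\Big[3-\frac{23}2\nu+9\nu^2+\frac{(l+3)\nu^2}{(l+2)(2l+3)}\Big]
 -\frac{(6l+11)(2-\nu)X^2+8\nu X}{2(l+2)(2l+3)}\Big\}.\label{eq:o3}
\end{align}
The denominator $l-2$ comes from an integrand proportional to $Ns^{l-3}$,
which vanishes for $(l,m)=(2,1)$. As $\langle Y^2\rangle=0$ for this mode,
the terms with this denominator are simply omitted for $l=2$.

(iv) The cubic terms have the form (\ref{eq:cubic}) with four sources,
\begin{align*}
 S_1&=\p_{jh}(\varpi_{jh}\,\bv v_1\!\cdot\bv\xi)
 -\p_h(\varpi_{jh}\,\bv v_1\!\cdot\!\nabla\xi_j)
 +(v_1-v_2)^h\big[\tfrac12\nabla^2(\varpi_{jh}\xi_j)
 -\p_{ij}(\varpi_{jh}\xi_i)\big],\\
 S_2&=2\p_h(z_j\Pi_{jh}/\rho^3),\\
 S_3&=\p_j\big[\Pi_j(\tfrac32\bv v_2-2\bv v_1)\cdot\bv z/\rho^3\big]
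 +(\tfrac32\bv v_1-2\bv v_2)\cdot\nabla(z_j\Pi_j/\rho^3),\\
 S_4&=\tfrac32(\bv v_1-\bv v_2)\cdot\big[\bv z\chi/\rho^6
 -\nabla(\chi/\rho^4)\big]+2\bv v_2\!\cdot\bv\xi/\rho^4
 +2\p_j\big[z_j(\bv v_1+\bv v_2)\cdot\bv\xi/\rho^4\big].
\end{align*}
$S_1$ comes from the $M_2^2$ parts of $W_{jh}$ and $R_j$ in (\ref{eq:WR}).
$S_2$ and $S_3$ come from the non-compact $M_1M_2$ sources of $W_{jh}$ and
$R_j$, and $S_4$ from the last line of (\ref{eq:S1}). We drop the terms with
$\dot\xi_i$. They are multiples of $\chi/\rho^4$, whose inverse Laplacian is
a multiple of $\chi/\rho^2$ and vanishes at $\bv y_1$. Each source is a
combination of
\[
 \Phi_1=\bv v\cdot\bv\xi/\rho^4,\qquad
 \Phi_2=z_i\,\bv v\cdot\nabla\xi_i/\rho^4,\qquad
 \Phi_3=(\bv v\cdot\bv z)\chi/\rho^6,\qquad \bv v=\bv v_1,\bv v_2,
\]
with the coefficients listed in Table~\ref{tab:cubic}.

\begin{table}[t]
\centering
\caption{\label{tab:cubic}Coefficients of $\Phi_1,\Phi_2,\Phi_3$ in the cubic
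sources. $\Phi_2$ is absent for $k=0$.}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cc|ccc}
\hline\hline
 & $\bv v$ & $\Phi_1$ & $\Phi_2$ & $\Phi_3$\\ \hline
$S_1$&$\bv v_1$&$1-k-\frac{k^2}4$&$\frac{k+2}4$&$-\frac32$\\
     &$\bv v_2$&$\frac{k-2}4$&$-\frac14$&$\frac32$\\
$S_2$&$\bv v_2$&$-1+\frac32\delta_{k0}+2\delta_{k1}$
     &$\frac12+\frac1k-2\delta_{k1}$&$\frac{k-5}{2k+2}$\\
$S_3$&$\bv v_1$&$\frac7{2k+2}-2\delta_{k0}$&$\frac7{2k+2}-\frac2k$
     &$-\frac{2k+4}{k+1}$\\
     &$\bv v_2$&$-\frac7{2k+2}+\frac32\delta_{k0}$&$\frac3{2k}-\frac7{2k+2}$
     &$\frac{3k+13}{2k+2}$\\
$S_4$&$\bv v_1$&$2k-\frac72$&$-\frac32$&$\frac{15}2$\\
     &$\bv v_2$&$2k+\frac32$&$\frac32$&$-\frac{15}2$\\
\hline\hline
\end{tabular}
\end{table}

The numerators of $\Phi_1$ and $\Phi_2$ are harmonic of degree $k$, so that
(\ref{eq:one1}) applies. At $\bv y_1$ we have $\Phi_1=v\binom lkb^{l-k}$,
$\Phi_2=-(k/l)\Phi_1$ and $\Phi_3=0$. The identity
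$\nabla^2(\rho^2\Phi_3)=2(\Phi_1+\Phi_2)-4(2k+1)\Phi_3$ therefore allows us
to replace $\Phi_3$ by $(\Phi_1+\Phi_2)/(4k+2)$. We also add the contribution
$-4M_2^2M_1(v_1-v_2)\Pi_\lambda(\bv y_1)$ of the compact source of $R_j$. The
total is
\begin{multline*}
 M_2^2M_1\Omega\sum_{k=0}^l\binom lkb^{l-k}\Big\{\frac{l+1}l\Big[
 a\Big(\frac78-\frac k4\Big)+b\Big(\frac94-2\delta_{k0}+4\delta_{k1}\Big)\\
 +\frac1{k+1}+\frac{15(a-2b)}{8(2k-1)}\Big]-\frac bl(4-\delta_{k0})\Big\}.
\end{multline*}
The binomial sums of $1$, $k$ and $1/(k+1)$ are $a^l$, $la^{l-1}$ and
$(a^{l+1}-b^{l+1})/(l+1)$. Replacing the terms with a factor $b^l$ by their
mirror images, we obtain the last contribution to $C$,
\begin{equation}
 \frac{l+1}l\Big[\tfrac{41}8X^2-\tfrac{17}4X+l(\tfrac{15}4X-4)
 +\tfrac{15}8(2-X)X^{1-l}Q_l\Big]+\frac{4X-3X^2}l.\label{eq:o4}
\end{equation}

The sum of (\ref{eq:o1}), (\ref{eq:o2}), (\ref{eq:o3}) and (\ref{eq:o4})
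gives for $\epsilon=1$
\begin{equation}
\begin{aligned}
 A={}&\frac12-\frac{m^2(l+4)}{2(l+2)(2l+3)},\qquad B=2-X+\frac{2-\nu}l,\qquad
 C_4=\frac{(l+6)X^4}{8(l+2)(2l+3)(2l+5)},\\
 C_0={}&\tfrac38X^4-\tfrac12X^3+\tfrac{49}8X^2+X-4+l(\tfrac{15}4X-4)
 +\frac{17X^2-2X-8-8\nu^2}{8l}\\
 &+\frac{3(2-\nu)Y^2}{2(l-2)}+\frac{15(l+1)}{8l}(2-X)X^{1-l}Q_l,\\
 C_2={}&-\frac{3(2-\nu)Y^2}{2(l-2)}-\frac{\Delta Y(4-3\nu)}{l-1}
 -\frac{6-23\nu+19\nu^2}{2l}+\frac{4\Delta X(1-\nu)}{l+1}\\
 &+\frac{7X^2}{2(l+2)}-\frac{5X^2(12-6X+5X^2)}{4(2l+3)}.
\end{aligned}\label{eq:odd}
\end{equation}

\section{Multipole interactions and waveforms}
\label{sec:wave}

Apart from tails, dimensions and parity allow three interactions at relative
1.5PN order \cite{B95,FBI}. Two mass moments of ranks $k_1+k_2=l$ correct
$I$. Two mass moments with $k_1+k_2=l+1$, or a mass and a current moment with
$k_1+k_2=l$, correct $J$. Mass moments have rank at least 2 and current
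moments rank at least 1. The coefficients are known up to $l=6$ for $I$ and
up to $l=5$ for $J$ \cite{FBI}.

These coefficients do not depend on the source. We may thus calculate them
for two point multipoles at nearby positions which grow as $e^{\kappa_At}$
with $\kappa_A>0$, or $\kappa_A=0$ for the angular momentum. Instantaneous and
memory terms are rational in $\kappa_A$, so that the result continues to
imaginary values. At this order only the even part of the kernel
(\ref{eq:master}) contributes, since the odd-order near-zone potentials
affect the compact terms first at 2.5PN order.

It suffices to take moments that are tensor powers of null vectors $\bv e_A$.
Let $\bv q_A=\nabla_A$ and $Z_A=\bv e_A\cdot\bv q_A$. The linear fields,
Eq.~(2.2) of \cite{FBI}, follow from $\varphi_A$ by applying
\begin{align*}
 \text{mass:}\quad&(V,V_i,W_{ij})=\frac1{k!}
 \big(Z^k,\ \kappa e_iZ^{k-1},\ \kappa^2e_ie_jZ^{k-2}\big),\\
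 \text{current:}\quad&(V,V_i,W_{ij})=\frac k{(k+1)!}
 \big(0,\ (\bv e\times\bv q)_iZ^{k-1},\
 2\kappa e_{(i}(\bv e\times\bv q)_{j)}Z^{k-2}\big),
\end{align*}
where the label $A$ is suppressed. On the right-hand side of
(\ref{eq:master}), $\bv q_1=\alpha\nabla+\bv d$ and
$\bv q_2=\beta\nabla-\bv d$. Here $\nabla$ acts on the test field and
$\bv d=\p/\p\bv R$ on the even kernel
$2\pi(|D|^{-1}+\frac12r^2|D|+\ldots)$. We then move both multipoles to the
origin, where a test field vanishes unless it is differentiated at least as
often as its degree. The limit $\bv q^2\to\kappa^2$, $\kappa=\kappa_1+\kappa_2$,
is taken after summing all terms, and the sums below are regular at $D=0$. We
write $E_A=\bv e_A\cdot\nabla$, $\omega_1=\kappa_1/\alpha$ and
$\omega_2=\kappa_2/\beta$, so that $\omega_1-\omega_2=D/w$.

In $I$ no derivative is left over for the kernel. The coupling to rank
$k_1+k_2$ is unique, and we may put $\bv e_1=\bv e_2$. The three terms of
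(\ref{eq:I}) equal
$-\alpha^{k_1}\beta^{k_2}E_1^{k_1}E_2^{k_2}f/(\pi k_1!k_2!)$ times
\[
 (\alpha^2+\beta^2)(\omega_1-\omega_2)^2-w\omega_1\omega_2,\qquad
 w\kappa(\omega_1+\omega_2),\qquad -w\kappa^2 .
\]
Their sum is $(1-w)^2D^2/w^2$, and hence
\begin{equation}
 \delta I_L=-2\binom l{k_1}I_{\langle K_1}I_{K_2\rangle}
 \int_0^1\alpha^{k_1-2}\beta^{k_2-2}(1-w)^2|D|\,d\alpha .\label{eq:II}
\end{equation}

Next consider two mass moments in $J$. Because $\bv x\cdot\bv\xi=0$, there is
a single invariant $\mathcal T$,
\[
 E_1^{k_1-1}E_2^{k_2}\,\bv e_1\!\cdot\bv\xi=k_2\mathcal T,\qquad
 E_1^{k_1}E_2^{k_2-1}\,\bv e_2\!\cdot\bv\xi=-k_1\mathcal T .
\]
We omit a common factor $1/(\pi k_1!k_2!)$. The field terms of group (ii)
reduce to
\[
 \bv\xi\cdot\bv d\,\big[\kappa_1E_1Z_1^{k_1-1}Z_2^{k_2}
 -\kappa_2E_2Z_1^{k_1}Z_2^{k_2-1}-\tfrac12DZ_1^{k_1}Z_2^{k_2}\big].
\]
Acting on $\frac12r^2|D|$, this gives
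\[
 \mathcal T|D|\,\alpha^{k_1-2}\beta^{k_2-2}
 \big[k_1k_2D(1-\tfrac12w)-k_2\beta^2\kappa_1+k_1\alpha^2\kappa_2\big].
\]
The quadratic terms of higher order in (\ref{eq:S1}) and (\ref{eq:S2})
multiply $|D|^{-1}$. Those containing $\bv e_2\cdot\bv\xi$ equal
$k_1\mathcal T\alpha^{k_1}\beta^{k_2}$ times
\begin{equation}
 \kappa_2(\omega_1-\omega_2)\big[\beta(\omega_1-\omega_2)-\alpha\omega_2
 +\alpha\kappa\big]=\kappa_2(1-w)D^2/w^2,\label{eq:hi}
\end{equation}
where $\alpha\kappa$ is due to $\Sigma_{ij}$. Those containing
$\bv e_1\cdot\bv\xi$ follow by exchange. Altogether
\begin{multline}
 \delta J=\frac{2\mathcal T}{k_1!k_2!}\int_0^1\alpha^{k_1-2}\beta^{k_2-2}
 \big[k_1k_2D(1-\tfrac12w)-k_2\kappa_1(1-w+\beta^2)\\
 +k_1\kappa_2(1-w+\alpha^2)\big]|D|\,d\alpha .\label{eq:JII}
\end{multline}

If the second moment is of current type, we again put $\bv e_A=\bv e$. The
invariant is $E^{l-1}(\bv e\times\nabla)\cdot\bv\xi=(l+1)(l-1)!\,f(\bv e)$.
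Group (ii) contains the product
$-(\bv\xi\cdot\bv d)\,\bv d\cdot(\bv e\times\nabla)$ and multiplies the
invariant by $-|D|\alpha^{k_1}\beta^{k_2-1}$. The other terms multiply it by
$-\alpha^{k_1}\beta^{k_2}/(\omega_2|D|)$ times (\ref{eq:hi}). Therefore
\begin{equation}
 \delta J_L=-2\binom l{k_1}\frac{k_2(l+1)}{(k_2+1)l}
 I_{\langle K_1}J_{K_2\rangle}
 \int_0^1\alpha^{k_1-2}\beta^{k_2-1}(1-w+\alpha^2)|D|\,d\alpha .
 \label{eq:JIJ}
\end{equation}

We now insert the Newtonian moments $I_K=\nu Mc_kn^{\langle K\rangle}$ and
$J_K=\nu M\Omega c_{k+1}n^{\langle K-1}e_z^{i_k\rangle}$. Let
$p_\pm=(p\pm m)/2$. In the orbital plane
$f=(x^1+ix^2)^{p_-}(x^1-ix^2)^{p_+}$, and $g$ is the same expression with
both exponents lowered by one. We evaluate these polynomials on
$\alpha\bv n(t_1)+\beta\bv n(t_2)$ and expand binomially. If the first moment
takes $u_\mp$ factors of the two kinds, then
\[
 k\equiv k_1=u_-+u_+,\qquad \tau\equiv\kappa_1/\kappa=(u_+-u_-)/m,\qquad
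 D=\kappa(\tau-\alpha).
\]
The continuation of $\int_0^1|\tau-\alpha|\,G\,d\alpha$ in $\tau$ is
$(\int_0^\tau+\int_1^\tau)(\tau-\alpha)\,G\,d\alpha$. For $m\ne0$ the memory
integrals can be evaluated at constant frequency \cite{Henry}. The correction
to $F_{lm}$ is thus $im\nu x^{3/2}\Theta_{lm}$ with
\begin{equation}
 \Theta_{lm}=\sum_{2\le u_-+u_+\le p-2}\binom{p_-}{u_-}\binom{p_+}{u_+}
 c_kc_{p-k}\Big(\int_0^\tau+\int_1^\tau\Big)(\tau-\alpha)\,
 \alpha^{k-2}\beta^{p-k-2}G_\epsilon\,d\alpha ,\label{eq:Theta}
\end{equation}
where, with $t_\pm=u_\pm/p_\pm$,
\begin{equation}
 G_0=(1-w)^2,\qquad
 G_1=(2-t_--t_+)(1-w+\alpha^2)+\tfrac14m(t_--t_+)(\tau-\alpha)(2-w).
\end{equation}
$G_0$ is immediate from (\ref{eq:II}). To $G_1$, Eq.~(\ref{eq:JIJ})
contributes $2p(1-t_-)(1-t_+)(1-w+\alpha^2)/(p-k)$. In (\ref{eq:JII}),
$\mathcal T$ contains the sine of the angle between $\bv n(t_1)$ and
$\bv n(t_2)$, whose two exponentials produce a factor $t_--t_+$. The last two
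terms of (\ref{eq:JII}) have equal sums by exchange, so that it contributes
\[
 \tfrac12m(t_--t_+)\Big[(\tau-\alpha)(1-\tfrac12w)
 +\frac{2(1-\tau)}{p-k}(1-w+\alpha^2)\Big].
\]
The two parts add up to $G_1$ because
$2p(1-t_-)(1-t_+)+m(1-\tau)(t_--t_+)=(p-k)(2-t_--t_+)$.

The tail integrals \cite{B95,FBI}, with total mass $M(1-\nu x/2)$, multiply
each mode by
\begin{gather}
 T_{lm}=1+mx^{3/2}\big(1-\tfrac12\nu x\big)
 \Big[\pi+2i\Big(\ln\frac m2+\frac{11}{12}-b_l^{(\epsilon)}\Big)\Big],\\
 b_l^{(0)}=\frac{2l^2+5l+4}{l(l+1)(l+2)}+\sum_{k=1}^{l-2}\frac1k,\qquad
 b_l^{(1)}=\frac{l-1}{l(l+1)}+\sum_{k=1}^{l-1}\frac1k .\nonumber
\end{gather}
It remains to eliminate $r$ and $a$ from (\ref{eq:form}) with
(\ref{eq:orbit}). For all $l\ge2$, $1\le m\le l$ and all mass ratios we
arrive at
\begin{equation}
 \boxed{F_{lm}=T_{lm}\big\langle1+xP_1+x^2P_2\big\rangle
 +im\nu x^{3/2}\Theta_{lm}+i\vartheta_{lm}x^{5/2}+O(x^3\ln x)}
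 \label{eq:main}
\end{equation}
with
\begin{align*}
 P_1={}&AX^2+B-p\eta,\\
 P_2={}&\tfrac12p(p+1)\eta^2-p\big(1-\tfrac{65}{12}\nu+3Y\Delta\big)
 -(p+2)\eta AX^2-(p-1)\eta B+C_0+m^2C_2+m^4C_4 .
\end{align*}
The functions $A,B,C_0,C_2,C_4$ are given by (\ref{eq:even}) for even and by
(\ref{eq:odd}) for odd $l+m$.

We have not calculated $\vartheta_{lm}$, but it is real. Apart from tails,
the relative 2.5PN terms are instantaneous or memory terms \cite{BD92}. They
contain an odd number of additional velocities or time derivatives and change
sign under $\Omega\to-\Omega$. This reversal is equivalent to the reflection
$\phi\to-\phi$, which acts on these terms by complex conjugation. They are
therefore imaginary, and (\ref{eq:main}) determines the modulus $|H_{lm}|$
through relative 2.5PN order.

\section{Analysis}
\label{sec:analysis}

Our derivation contains no adjustable coefficient, so that published results
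provide three tests. (i) For $\nu\to0$ we have
$\langle P_2\rangle\to P_2(1)$, which for $\epsilon=0$ and $\epsilon=1$ is
\begin{align*}
 &\frac{l^2}2-\frac{5l}4+2+\frac{17l-1}{8(l-1)(2l-1)}
 +m^2\Big[\frac14-\frac2{l-1}+\frac4l-\frac8{(l+1)^2}-\frac2{l+2}\Big]
 +m^4C_4,\\
 &\frac{l^2}2-\frac{5l}4-\frac12+\frac{29l+8}{8l(2l-1)}
 +m^2\Big[\frac14-\frac3l+\frac4{l+1}+\frac5{2(l+2)}-\frac{10}{2l+3}\Big]
 +m^4C_4 .
\end{align*}
These agree for all $l$ and $m$ with Eqs.~(3.20d) and (3.21d) of \cite{FI},
which were obtained from the Teukolsky equation.

(ii) For the twelve modes with $p\le5$, $\langle P_2\rangle$ reproduces the
coefficients of \cite{BFIS,Henry} with their full dependence on $\nu$. For
example, we find
\begin{align*}
 (2,2):\quad&-\tfrac{2173}{1512}-\tfrac{1069}{216}\nu+\tfrac{2047}{1512}\nu^2,\\
 (4,3):\quad&c_3\big(\tfrac{7206}{5005}-\tfrac{82869}{5720}\nu
 +\tfrac{104839}{3432}\nu^2-\tfrac{2987}{572}\nu^3\big),\\
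 (5,5):\quad&c_3\big(\tfrac{9185}{819}-\tfrac{188765}{3276}\nu
 +\tfrac{54428}{819}\nu^2-\tfrac{10567}{819}\nu^3\big).
\end{align*}

(iii) With $\kappa_2=0$, Eq.~(\ref{eq:II}) for $(k_1,k_2)=(2,4)$ and
Eqs.~(\ref{eq:JII}), (\ref{eq:JIJ}) for $(2,2)$ give the coefficients
$-159/28$, $1/10$ and $-19/6$ in Eqs.~(3.4e), (3.5b) and (3.5c) of
\cite{FBI}. Equation~(\ref{eq:Theta}) gives $\Theta_{44}=37/32$ and
$\Theta_{42}=\Theta_{32}=21/10$, as required by \cite{BFIS}. It also
reproduces the 3.5PN imaginary parts of the $(6,6)$ and $(5,4)$ modes in
\cite{Henry}.

We now turn to the new terms. Relative 2PN order corresponds to order
$(p+2)/2$ in the waveform, which is at least 4PN for $p\ge6$. The 4PN
coefficients of the modes $(6,6)$, $(6,4)$ and $(6,2)$ are
\begin{align}
 \langle P_2\rangle={}&\frac{5601}{440}-\frac{57947}{840}\nu
 +\frac{10843}{120}\nu^2-\frac{293}{12}\nu^3-\frac{49}8\nu^4\nonumber\\
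 &+m^2\Big(\frac{76}{735}-\frac{2239}{1470}\nu+\frac{1111}{210}\nu^2
 -\frac{97}{21}\nu^3+\frac56\nu^4\Big)+\frac{5m^4}{2856}c_{10},
\end{align}
and those of $(5,4)$ and $(5,2)$ are
\begin{align}
 \langle P_2\rangle={}&\frac{247}{40}-\frac{31567}{840}\nu
 +\frac{9071}{120}\nu^2-\frac{811}{12}\nu^3+\frac{55}8\nu^4\nonumber\\
 &+m^2\Big(-\frac{521}{5460}-\frac{569}{1820}\nu+\frac{209}{65}\nu^2
 -\frac{137}{39}\nu^3+\frac34\nu^4\Big)+\frac{11m^4}{10920}c_{10},
\end{align}
where $c_{10}=1-9\nu+27\nu^2-30\nu^3+9\nu^4$. For the seven modes with $p=7$
the new 4PN information is $\Theta_{lm}$. For instance,
\begin{equation}
 \Theta_{77}=\frac1{7^8}\Big(\frac{155379263}{20}\,c_5
 +\frac{141241231}{36}\,c_3c_4\Big).
\end{equation}
The 4PN terms for $p\ge8$ were already covered by \cite{Kidder,DIN}, and our
results add two further orders in $x^{1/2}$ to their formulae.

Table~\ref{tab:q4} evaluates the new 4PN terms with $p=6$ for the binary of
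\cite{Sperhake}, $\nu=0.16$, at the frequency $M\omega_{22}=0.1$ where their
PN integration ends. The terms reach about one fifth of the leading
amplitude. Their dependence on the mass ratio is substantial: the test-mass
coefficient is too large by a factor of $1.8$ for $(6,6)$ and $2.6$ for
$(5,4)$.

\begin{table}[t]
\centering
\caption{\label{tab:q4}The new 4PN coefficients relative to the leading term
of each mode, and the size of the correction for $q=4$ at
$M\omega_{22}=0.1$, where $x^2=0.0184$.}
\begin{tabular}{c|ccccc}
\hline\hline
$(l,m)$&$(5,4)$&$(5,2)$&$(6,6)$&$(6,4)$&$(6,2)$\\ \hline
$\langle P_2\rangle/c_6$, test mass&4.91&5.81&18.72&14.83&13.17\\
$\langle P_2\rangle/c_6$, $q=4$&1.91&4.63&10.27&10.94&11.62\\
$x^2\langle P_2\rangle/c_6$, $q=4$&0.035&0.085&0.189&0.202&0.214\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}
\label{sec:concl}

We have derived a single formula, Eq.~(\ref{eq:main}), for all oscillatory
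multipoles of a non-spinning, quasi-circular binary of arbitrary mass ratio.
It gives each complex mode through relative 2PN order and its modulus through
relative 2.5PN order. The relative 2PN term was previously known at finite
mass ratio only for $l+\epsilon\le5$, and the relative 1.5PN term only for
$l+\epsilon\le6$. The couplings (\ref{eq:II}), (\ref{eq:JII}) and
(\ref{eq:JIJ}) hold for general sources and can also be used for eccentric or
unbound orbits.

All oscillatory modes with $l\ge6$, together with $(5,4)$ and $(5,2)$, are
thereby complete through at least 4PN order, and their moduli through at least
4.5PN order. With the known $(2,2)$ mode \cite{BFHLT}, this leaves eleven
modes with $m>0$ to be completed for the 4PN waveform. They include the five
subdominant modes compared in \cite{Sperhake}, for which our formula confirms
the known relative 2PN terms but does not supply the full 4PN term. We have
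not treated the modes with $m=0$. How far the new terms improve the agreement
with numerical waveforms remains to be measured, and according to
\cite{Sperhake} such a test should use data extrapolated to infinite radius.

\end{document}
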